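\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sol}{\mathcal{S}}

\title[Higher order Green functions in rough domains]{Optimal estimates for higher order Green functions in rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B51; Secondary 35J40, 35J08}

\begin{document}

\begin{abstract}
Two-sided pointwise estimates are proved for the Dirichlet Green function of $(-\Delta)^m$, and of related operators with continuous leading coefficients, in Reifenberg flat domains. All orders, all dimensions $n\ge2$ and all $C^1$-domains are covered, whereas earlier results needed a $C^{2m,\gamma}$-boundary. The estimate contains an intrinsic weight, which can be dropped under a Dini condition. For $(-\Delta)^m$ in convex domains the unweighted estimate holds if and only if this condition is satisfied. Moreover, the polyharmonic Green function is positive in small Lipschitz perturbations of a ball, and in particular in regular polygons with sufficiently many sides. The main tool is a boundary Harnack inequality which needs no maximum principle.
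\end{abstract}

\maketitle

\section{Introduction}

In a bounded $C^{1,\mathrm{Dini}}$-domain $\Omega\subset\R^n$, the Green function of the Laplacian is comparable to an explicit function of $|x-y|$ and of the boundary distances $d(x)$, $d(y)$; the role of the Dini condition goes back to Widman \cite{Widman}. In Lipschitz domains a sharp estimate survives once $d$ is replaced by an intrinsic weight, see Bogdan \cite{Bogdan}. Both facts rest on the maximum principle. For operators of order $2m\ge4$ there is no such principle, and although the polyharmonic Green function of a ball is positive \cite{Boggio}, it changes sign in many other domains \cite{GGS}.

Nevertheless, Grunau, Robert and Sweers \cite{GRS} proved for $\Delta^2$, that is for $m=2$, and for $C^{4,\gamma}$-domains that the Green function $G$ satisfies
\begin{equation}\label{old}
c_2^{-1}H(x,y)\le G(x,y)+c_1\,d(x)^md(y)^m\le c_2\,H(x,y),
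\end{equation}
where
\[
H(x,y):=\begin{cases}
|x-y|^{2m-n}\min\Big\{1,\dfrac{d(x)d(y)}{|x-y|^2}\Big\}^m&\text{if }n>2m,\\[3mm]
\log\Big(1+\dfrac{d(x)^md(y)^m}{|x-y|^{2m}}\Big)&\text{if }n=2m,\\[3mm]
\big(d(x)d(y)\big)^{m-n/2}\min\Big\{1,\dfrac{d(x)d(y)}{|x-y|^2}\Big\}^{n/2}&\text{if }n<2m.
\end{cases}
\]
Pulst \cite{Pulst} extended \eqref{old} to $(-\Delta)^m$ with symmetric lower order terms in $C^{2m,\gamma}$-domains. Grunau \cite{Grunau} treated, in smooth domains, principal parts which are powers of a second order operator with smooth coefficients. For general principal parts the estimate is false \cite{GRomS}. This line of work combines a blow-up argument from \cite{GR} with upper bounds of Krasovski\u{\i} type, which require a smooth boundary.

The purpose of this paper is to remove the smoothness and to find out what \eqref{old} really requires of the boundary. Let $m\ge1$, $n\ge2$, and let $\Omega$ be a bounded domain. For $z\in\partial\Omega$ let $\beta(z,r)$ be the least $\beta\ge0$ such that, for some unit vector $\nu$,
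\begin{equation}\label{flat}
B_r(z)\cap\{(x-z)\cdot\nu>\beta r\}\subset B_r(z)\cap\Omega\subset\{(x-z)\cdot\nu>-\beta r\}.
\end{equation}
The domain is \emph{$(\delta,R)$-flat} in the sense of Reifenberg if $\beta(z,r)\le\delta$ for all $z\in\partial\Omega$ and $r\le R$. A $C^1$-domain has this property for every $\delta>0$ and some $R$. Small Lipschitz constants and certain fractal boundaries are allowed as well.

We consider the Dirichlet problem for the operator $L$ associated with the form
\[
\E(u,v)=\sum_{|\alpha|,|\gamma|\le m}\int_\Omega a_{\alpha\gamma}\,D^\gamma u\,D^\alpha v\,dx,\qquad u,v\in H^m_0(\Omega).
\]
The coefficients are real, measurable and bounded by $\Lambda$. The leading ones are continuous on $\overline\Omega$ with modulus $\omega$. We assume that
\begin{equation}\label{L}
\sum_{|\alpha|=|\gamma|=m}a_{\alpha\gamma}(x)\xi^{\alpha+\gamma}=(\xi\cdot A(x)\xi)^m,\qquad
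\E(u,u)\ge\Lambda^{-1}\|\nabla^mu\|_2^2\ \text{ on }H^m_0(\Omega),
\end{equation}
with symmetric matrices $\Lambda^{-1}I\le A(x)\le\Lambda I$. The form need not be symmetric. With $G$ the Green function of $L$, put
\[
\Phi(x)=\int_\Omega|G(x,y)|\,dy,\quad \Phi^*(y)=\int_\Omega|G(x,y)|\,dx,\quad W=\frac{\Phi}{d^m},\quad W^*=\frac{\Phi^*}{d^m}.
\]
For a clamped plate, $\Phi(x)=\Phi^*(x)$ is the largest deflection at $x$ under loads $|f|\le1$. Let $q=q(x,y)$ be any point at which $d$ is maximal on $\overline\Omega\cap\overline{B_{|x-y|}(x)}$, and set
\begin{equation}\label{HW}
H_W(x,y):=\frac{W(x)\,W^*(y)}{W(q)\,W^*(q)}\,H(x,y).
\end{equation}
The main result reads as follows.

\begin{theorem}\label{main}
Let $0<\eta\le1/4$. There is $\delta_0=\delta_0(m,n,\Lambda,\eta)>0$ with the following property. If $\Omega$ is $(\delta_0,R)$-flat for some $R>0$, then there are $c_1,c_2,r_\Omega>0$ such that for all $x\ne y$ in $\Omega$
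\begin{equation}\label{new}
c_2^{-1}H_W(x,y)\le G(x,y)+c_1\Phi(x)\Phi^*(y)\le c_2\,H_W(x,y).
\end{equation}
For $|x-y|\le r_\Omega$ this holds also with $c_1=0$, so that $G(x,y)>0$. Moreover $c_2^{-1}d^{\eta}\le W,W^*\le c_2d^{-\eta}$. The constants depend only on $m,n,\Lambda,\eta,\omega,R$ and an upper bound for the diameter of $\Omega$.
\end{theorem}

The flatness assumption cannot simply be omitted. The biharmonic Green function of a quadrant changes sign \cite{Osher}, and so, by scaling, local positivity fails in a square. Under a Dini condition the weights disappear.

\begin{theorem}\label{dini}
In the situation of Theorem \ref{main}, assume that $\int_0^1\omega(r)\,dr/r<\infty$ and
\begin{equation}\label{D}
\sup_{z\in\partial\Omega}\int_0^1\beta(z,r)\,\frac{dr}{r}<\infty .
\end{equation}
Then $W$ and $W^*$ lie between positive constants, and \eqref{old} holds. In particular, \eqref{old} holds for $(-\Delta)^m$ in every bounded $C^{1,\mathrm{Dini}}$-domain.
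\end{theorem}

For convex domains this is the exact condition.

\begin{theorem}\label{convex}
Let $L=(-\Delta)^m$ and let $\Omega$ be any bounded convex domain. Then \eqref{old} holds with some $c_1\ge0$, $c_2>0$ if and only if \eqref{D} is satisfied.
\end{theorem}

Thus, if $\omega_0$ is a concave modulus of continuity with $\int_0^1\omega_0(r)\,dr/r=\infty$, then \eqref{old} fails in a convex $C^{1,\omega_0}$-domain whose boundary is, near the origin, the graph of $\int_0^{|x'|}\omega_0$. For the related failure of Hopf's lemma in the second order case see \cite{AN}.

The method also yields global positivity. For $\Delta^2$ this is known in domains which are $C^{4,\gamma}$-close to a ball \cite{GR}. For $(-\Delta)^m$ in smooth planar domains, closeness in $C^{m,\gamma}$ suffices, see \cite{Sassone} and the earlier \cite{GS}. It turns out that no control of the curvature is needed.

\begin{theorem}\label{ball}
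Let $L=(-\Delta)^m$, and let $\delta_0$ be as in Theorem \ref{main} with $\eta=1/4$. For every $R>0$ there is $\varepsilon>0$ such that in each $(\delta_0,R)$-flat domain with $B_{1-\varepsilon}\subset\Omega\subset B_{1+\varepsilon}$ one has $G>0$, and \eqref{new} holds with $c_1=0$. In particular, for some $\varepsilon=\varepsilon(m,n)>0$ the Green function is positive
\begin{enumerate}
\item[(i)] in every convex domain with $B_1\subset\Omega\subset B_{1+\varepsilon}$;
\item[(ii)] in $\Psi(B_1)$, whenever $\Psi-\mathrm{id}:\R^n\to\R^n$ has Lipschitz constant at most $\varepsilon$.
\end{enumerate}
\end{theorem}

So a clamped plate in the shape of a regular polygon with sufficiently many sides preserves positivity. The numbers $\delta_0$ and $\varepsilon$ come from compactness arguments and are not explicit.

We keep from \cite{GR,GRS} the idea of blowing up to Boggio's formula. In a rough domain the rescaled Green functions do not converge smoothly up to the boundary. Instead we divide them by positive local solutions and control the quotients by a boundary Harnack inequality, Proposition \ref{bhp}. The closest precedent is the work of Kozlov and Maz'ya \cite{KM1,KM2}, who found the asymptotics of solutions at a boundary point when the oscillation of the coefficients, or the Lipschitz constant, is small. Formula \eqref{first} below is a discrete form of their leading term. Comparison with a half space, scale by scale, is a standard device; for higher order equations in Reifenberg flat domains it has given regularity results in \cite{DK,LM}. Expansions of one solution in terms of another are also used to prove boundary Harnack inequalities for nonlocal operators, see e.g.\ \cite{GRO}.

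\section{Some auxiliary results}\label{sec:aux}

Constants depending only on $m,n,\Lambda,\eta$ are called universal. Unless stated otherwise, $c$, $C$ and the constants implied by $\approx$ are universal. Functions in $H^m_0(\Omega)$ are extended by zero, $T=L^{-1}$, and $\tilde x$ is a boundary point nearest to $x$. A star refers to the adjoint operator, which satisfies the same assumptions. For a constant matrix $A$ we write $L_A=(-\operatorname{div}A\nabla)^m$.

We call $(\Omega,L)$ \emph{$\delta$-admissible} if $\Omega$ is $(\delta,1/\delta)$-flat, $\omega(1/\delta)\le\delta$, and the lower order coefficients are bounded by $\delta$. \emph{Rescaling by $r\le1$ about $z$} means passing to
\[
(\Omega-z)/r,\qquad r^{2m-|\alpha|-|\gamma|}a_{\alpha\gamma}(z+r\,\cdot),\qquad r^{n-2m}G(z+r\,\cdot,z+r\,\cdot),
\]
and from a solution $u$ to $r^{-m}u(z+r\,\cdot)$. This preserves \eqref{L} and $\delta$-admissibility. If $\Omega$ is $(\delta,R)$-flat, then the pair becomes $\delta$-admissible for small $r$. From now on all pairs are $\delta$-admissible with a small universal $\delta$.

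If \eqref{flat} holds at $z$ for $(r,\nu,\beta)$ and for $(r',\nu',\beta')$, where $r\le r'$, then
\begin{equation}\label{normals}
|\nu-\nu'|\le4\max\{\beta r,\beta'r'\}/r .
\end{equation}
Otherwise the point $z+\frac r2(\nu-\nu')/|\nu-\nu'|$ would lie both in and outside $\Omega$.

For an open set $V$, let $\Sol(V)$ consist of all $u\in H^m_{\rm loc}(V)$ such that $Lu=0$ weakly in $\Omega\cap V$ and $\zeta u\in H^m_0(\Omega)$ for all $\zeta\in C_c^\infty(V)$. We use three standard estimates. For concentric balls, $r\le1$ and $u\in\Sol(B_r)$,
\begin{gather}
\sum_{j\le m}r^j\|\nabla^ju\|_{L^2(B_{r/2})}\le C\|u\|_{L^2(B_r)},\label{cacc}\\
\|u\|_{L^\infty(B_{r/2})}+r^{1/2}[u]_{C^{1/2}(B_{r/2})}\le Cr^{-n/2}\|u\|_{L^2(B_r)}\quad\text{if }B_r\subset\Omega.\label{int}
\end{gather}
The first is Caccioppoli's inequality. It follows by testing with $\zeta^2u$ and interpolating, and needs no boundary regularity. The second follows from the interior $W^{m,2n}$-estimate for leading coefficients of small oscillation, see e.g.\ \cite{DK}. Finally, for $z\in\partial\Omega$ the set $B_1(z)\setminus\Omega$ contains a ball of radius $1/4$, so that by Poincar\'e's inequality
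\begin{equation}\label{poinc}
\|u\|_{H^m(B_M(z))}\le C_M\|\nabla^mu\|_2\qquad\text{for }u\in H^m_0(\Omega),\ M\ge1 .
\end{equation}

By interior regularity $f\mapsto Tf(x)$ is bounded on $L^{2n}(\Omega)$, and $G$ is defined by $Tf(x)=\int G(x,y)f(y)\,dy$. Let $\mu_{y,s}$ be the indicator function of $B_s(y)$ divided by its volume. By duality, \eqref{int} and \eqref{cacc}, the functions $T\mu_{y,s}$ stay bounded in $H^m_{\rm loc}(\R^n\setminus\{y\})$ as $s\to0$. Hence $G(\cdot,y)\in\Sol(\R^n\setminus\{y\})$, and likewise $G(x,\cdot)\in\Sol^*(\R^n\setminus\{x\})$.

\begin{lemma}\label{kernel}
Let $B,B'\subset\Omega$ be disjoint balls of radius $r\le1$. Suppose that $|\langle Tg,f\rangle|\le Nr^n\|f\|_2\|g\|_2$ for all $f\in L^2(B)$, $g\in L^2(B')$. Then on $\frac12B\times\frac12B'$
\[
|G|+r^{1/2}[G]_{C^{1/2}}\le CN .
\]
\end{lemma}

\begin{proof}
Applying \eqref{int} to $Tg$ gives $\|G(x,\cdot)\|_{L^2(B')}\le CNr^{n/2}$ for $x\in\frac12B$. Now apply \eqref{int} to $G(x,\cdot)$. Then exchange the roles of the variables.
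\end{proof}

For $(-\Delta)^m$ in the unit ball or in $\{x_n>0\}$, Boggio's formula \cite{Boggio,GGS} reads
\begin{equation}\label{boggio}
G_D(x,y)=k_{m,n}|x-y|^{2m-n}\int_1^{[xy]/|x-y|}(v^2-1)^{m-1}v^{1-n}\,dv,\qquad k_{m,n}>0,
\end{equation}
where $[xy]^2-|x-y|^2$ equals $(1-|x|^2)(1-|y|^2)$ or $4x_ny_n$, respectively. A linear change of variables gives the Green function of $L_A$ in any half space. In all these cases
\begin{equation}\label{pos}
\frac{G_D(x,y)}{d_D(x)^md_D(y)^m}\ \text{ is continuous and positive on }\{(x,y)\in\overline D\times\overline D:x\ne y\},
\end{equation}
after extension to the boundary. For $D=\R^n$ and $n>2m$, let $G_D>0$ be the decaying fundamental solution of $L_A$.

Let $(D,L_A)$ be one of these model pairs, with $A=I$ if $D$ is a ball. We write $(\Omega_k,L_k)\to(D,L_A)$ if the following holds: compact subsets of $D$ eventually lie in $\Omega_k$, compact subsets of $\R^n\setminus\overline D$ eventually lie outside $\Omega_k$, and the coefficients converge, uniformly on bounded sets, to constants which represent $L_A$. By \eqref{normals}, a sequence of $\delta_k$-admissible pairs with $\delta_k\to0$ and $0\in\partial\Omega_k$ has a subsequence converging to some $(\HH,L_A)$, where $\HH=\{x\cdot\nu>0\}$.

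If $(\Omega_k,L_k)\to(D,L_A)$ and $u_k\in\Sol_k(B)$ is bounded in $L^2(B)$, then by \eqref{cacc} and \eqref{int} a subsequence converges weakly in $H^m_{\rm loc}(B)$, strongly in $L^2_{\rm loc}(B)$, and locally uniformly in $B\cap D$. The limit vanishes outside $D$ and solves $L_Au=0$ in $B\cap D$. It therefore has zero Dirichlet data on $B\cap\partial D$ and is smooth up to this part of the boundary.

\begin{lemma}\label{conv}
If $(\Omega_k,L_k)\to(D,L_A)$, then $G_k\to G_D$ locally uniformly in $\{(x,y)\in D\times D:x\neq y\}$.
\end{lemma}

\begin{proof}
Let $g\in C_c^\infty(D)$. By coercivity and \eqref{poinc}, or Sobolev's inequality if $D=\R^n$, the norms $\|\nabla^mT_kg\|_2$ are bounded and $T_kg$ is bounded in $H^m_{\rm loc}(\R^n)$. Any weak limit $u$ vanishes outside $D$ and solves $L_Au=g$ in $D$.

Moreover, $u$ lies in the completion $X_D$ of $C^\infty_c(D)$ with respect to $\|\nabla^m\cdot\|_2$. For a half space, cut off at infinity using the scaled form of \eqref{poinc}, then translate and mollify. For $\R^n$ use Sobolev's inequality. In $X_D$ the solution is unique, and it equals $\int G_D(\cdot,y)g(y)\,dy$. For a ball this is Boggio's theorem. The other cases follow by reducing to $A=I$ and applying the present argument to balls exhausting $D$.

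So $G_k\to G_D$ in the sense of distributions. Lemma \ref{kernel} provides local bounds and equicontinuity off the diagonal.
\end{proof}

\begin{lemma}[Estimates near the pole]\label{pole}
Let $\delta$ be below a universal threshold. For every $M\ge1$ there is $\sigma_M\in(0,1/4)$ such that
\[
C_M^{-1}H(x,y)\le G(x,y)\le C_MH(x,y)
\]
whenever $d(x)\le M$ and $0<|x-y|\le\sigma_M\min\{d(x),1\}$.
\end{lemma}

\begin{proof}
Put $t=|x-y|$.

\emph{First case: $n>2m$.} Here $H\approx t^{2m-n}$. Sobolev's inequality gives $\|u\|_{L^2(B_{2t}(x))}\le Ct^m\|\nabla^mu\|_2$, so $|G(x,y)|\le Ct^{2m-n}$ by Lemma \ref{kernel}. If the lower bound were false, there would be $\frac1k$-admissible pairs and points with $t_k\le\frac1k\min\{d_k(x_k),1\}$ and $G_k(x_k,y_k)\le\frac1kt_k^{2m-n}$. After rescaling by $t_k$ about $x_k$, a subsequence converges to some $(\R^n,L_A)$. This contradicts Lemma \ref{conv}.

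\emph{Second case: $n\le2m$.} After rescaling we have $1\le d(x)\le M$. Constants may now depend on $M$, and $t$ is small. Let $N=\log(1/t)$ if $n=2m$, and $N=1$ otherwise, so that $H\approx N$. Let $\|\cdot\|_*$ be the norm dual to $\|\nabla^m\cdot\|_2$ on $H^m_0(\Omega)$. Then $|\langle Tg,f\rangle|\le\Lambda\|f\|_*\|g\|_*$. We have
\begin{equation}\label{sob}
\|u\|_{L^2(B_{2t}(x))}\le Ct^{n/2}N^{1/2}\|\nabla^mu\|_2 .
\end{equation}
This follows from \eqref{poinc} and the embeddings on $B_1(x)$: if $n<2m$ use $H^m\subset C^{1/2}$, and if $n=2m$ use $\|u\|_{L^p}\le C\sqrt p\,\|u\|_{H^m}$ with $p=N$. For $0<\vartheta<1/4$ put $\mu_x=\mu_{x,\vartheta t}$ and $\mu_y=\mu_{y,\vartheta t}$. Lemma \ref{kernel} yields
\[
|G(x,y)|\le CN,\qquad|G(x,y)-\langle T\mu_y,\mu_x\rangle|\le C\vartheta^{1/2}N .
\]

There is $\psi\in C_c^\infty(B_1(x))$ with $\psi=1$ on $B_t(x)$ and $\|\psi\|_{H^m}\le CN^{-1/2}$. If $n=2m$, take a fixed smooth step function of $N^{-1}\log|\cdot-x|$. From $1=\E(T\mu_x,\psi)$ and \eqref{poinc} we get $\|\nabla^mT\mu_x\|_2^2\ge cN$. Hence $\langle T\mu_x,\mu_x\rangle\ge cN$, with $c$ independent of $\vartheta$.

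By \eqref{sob}, $\|\mu_x\|_*\le C_\vartheta N^{1/2}$. Further, $\|\mu_x-\mu_y\|_*\le Ct^{1/2}$ if $n<2m$. If $n=2m$, then $\|\mu_x-\mu_y\|_*\le C_\vartheta$, by $H^m\subset W^{1,n}$ and Poincar\'e's inequality on $B_{2t}(x)$. Altogether
\[
G(x,y)\ge\big(c-C\vartheta^{1/2}-C_\vartheta\,o(1)\big)N\qquad\text{as }t\to0 .
\]
Choose first $\vartheta$ and then $\sigma_M$ small.
\end{proof}

\section{Auxiliary results near the boundary}\label{sec:bdry}

For $z\in\partial\Omega$ and $r\le1$ fix any $\nu_{z,r}$ for which \eqref{flat} holds with $\beta=\delta$. Put
\begin{gather*}
p_{z,r}(x)=\big((x-z)\cdot\nu_{z,r}\big)_+^m,\qquad\|u\|_{z,r}=r^{-m-n/2}\|u\|_{L^2(B_r(z))},\\
\Gamma_z=\{x\in\Omega:|x-z|\le2d(x)\}.
\end{gather*}
The number $\|p_{z,r}\|_{z,r}$ depends only on $m$ and $n$. Solutions in a ball are tacitly assumed to be square integrable there.

\begin{lemma}\label{step}
There is a universal $C_0\ge1$ with the following property. Let $0<\theta\le1/4$ and $\varepsilon>0$, and let $\delta$ be small depending also on $\theta,\varepsilon$. If $r\le1$, $u\in\Sol(B_r(z))$, $a\in\R$ and $e=\|u-ap_{z,r}\|_{z,r}$, then there is $a'\in\R$ with
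\[
|a'-a|\le C_0e,\qquad\|u-a'p_{z,\theta r}\|_{z,\theta r}\le C_0\theta e+\varepsilon(|a|+e).
\]
\end{lemma}

\begin{proof}
We may take $z=0$, $r=1$ and $|a|+e=1$. Suppose that there are counterexamples with $\delta_k\to0$. Along a subsequence the pairs converge to $(\HH,L_A)$, and $a_k\to a$, $e_k\to e$, $u_k\to u$. By \eqref{normals}, both $p^k_{0,1}$ and $p^k_{0,\theta}$ tend to $p=(x\cdot\nu)^m_+$.

The function $u-ap$ solves the homogeneous equation in $\HH\cap B_1$, has zero Dirichlet data on the flat boundary, and $\|u-ap\|_{0,1}\le e$. Boundary regularity and Taylor's formula give a number $b$ and a universal $C\geq1$ with
\[
|b|\le Ce,\qquad|u-(a+b)p|\le Ce|x|^{m+1}\quad\text{in }B_{1/4}.
\]
If $C_0$ is a sufficiently large universal multiple of $C$, then $a_k'=a_k+b$ has the required properties for large $k$. This includes the case $e=0$, where $b=0$. We have reached a contradiction.
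\end{proof}

We fix $\theta=(6C_0)^{-2}$. A solution $U\in\Sol(B_r(z))$ is called \emph{$\kappa$-regular at $(z,r)$ with amplitude $a>0$} if $\|U-ap_{z,r}\|_{z,r}\le\kappa a$. This property takes the place of positivity in the second order theory.

\begin{proposition}[Boundary Harnack inequality]\label{bhp}
There is a universal $\kappa_0>0$ such that the following holds for $0<\kappa\le\kappa_0$ and $\delta\le\delta(\kappa)$, with constants independent of $\kappa$. For every $z\in\partial\Omega$ there is a solution $U_z$ which is $\kappa$-regular at $(z,1)$ with amplitude $1$. If $U$ is any solution which is $\kappa$-regular at $(z,r)$, $r\le1$, then:
\begin{enumerate}
\item[(a)] $U$ is $\kappa$-regular at $(z,r_j)$ for all $r_j=\theta^jr$, $j\ge0$, with amplitudes $a_j\approx\|U\|_{z,r_j}$. For $0<s\le t\le r$,
\[
c(s/t)^\eta\le\|U\|_{z,s}/\|U\|_{z,t}\le C(t/s)^\eta .
\]
\item[(b)] $U(x)\approx d(x)^m\|U\|_{z,d(x)}$ for $x\in\Gamma_z\cap B_{r/4}(z)$.
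\item[(c)] Let $t\le r$, $v\in\Sol(B_t(z))$ and $Q=\|v\|_{z,t}/\|U\|_{z,t}$. Then $\|v\|_{z,s}\le CQ\|U\|_{z,s}$ for $s\le t$. There is a number $\ell$ with $|\ell|\le CQ$ and
\[
\Big|\frac{v(x)}{U(x)}-\ell\Big|\le CQ\Big(\frac{d(x)}t\Big)^{1/2}\qquad\text{for }x\in\Gamma_z\cap B_{t/4}(z).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z=0$. We first construct $U_z$. Put $P=(x\cdot\nu_{0,1}-\delta)^m$ and $P_+=(x\cdot\nu_{0,1}-\delta)^m_+$. By the Lax--Milgram lemma there is $v\in H^m_0(\Omega\cap B_1)$ with $U_z:=P_++v\in\Sol(B_1)$. The principal part of $\E$, frozen at $0$, vanishes on $(P,v)$. In $\Omega\cap B_1$ the functions $P$ and $P_+$ agree outside a strip of measure $C\delta$. Therefore
\[
\Lambda^{-1}\|\nabla^mv\|_2^2\le-\E(P_+,v)\le C\delta^{1/2}\|\nabla^mv\|_2 ,
\]
and $\|U_z-p_{0,1}\|_{0,1}\le C\delta^{1/2}\le\kappa$.

(a) Let $\kappa_0\le\theta$ and use Lemma \ref{step} with $\varepsilon=\kappa/8$. If $U$ is $\kappa$-regular at $(0,r_j)$ with amplitude $a_j$, we obtain $a_{j+1}$ with $|a_{j+1}/a_j-1|\le C_0\kappa\le1/2$ and
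\[
\|U-a_{j+1}p_{0,r_{j+1}}\|_{0,r_{j+1}}\le(C_0\theta+\tfrac14)\kappa a_j\le\kappa a_{j+1}.
\]
For small $\kappa_0$ we have $a_j\approx\|U\|_{0,r_j}$ and $\theta^\eta\le a_{j+1}/a_j\le\theta^{-\eta}$. This proves (a).

(b) Choose $j$ with $r_{j+1}\le4|x|<r_j$ and normalize to $r_j=a_j=1$. Then $d(x)\ge\theta/8$. On $B_{d(x)/2}(x)$ the function $U-p_{0,1}$ is bounded in $C^{1/2}$ by \eqref{int}, and its $L^2$-norm is at most $\kappa$. So $|U(x)-p_{0,1}(x)|\le C\kappa^{1/(n+1)}$. By \eqref{flat}, $|d(x)-x\cdot\nu_{0,1}|\le\delta$. Hence $\frac12\le U(x)/d(x)^m\le2$ if $\kappa_0$ and $\delta$ are small.

(c) Let $i$ be the first index with $r_i\le t$, and $v_i=v$. Given $v_j$, put $N_j=\|v_j\|_{0,r_j}$. Let $b_j$ be the number $a'$ which Lemma \ref{step} yields for $u=v_j$ and $a=0$, and set
\[
v_{j+1}=v_j-\frac{b_j}{a_{j+1}}\,U .
\]
Then $|b_j|\le C_0N_j$ and $N_{j+1}\le(C_0\theta+\varepsilon+C_0\kappa)N_j\le3C_0\theta N_j$. Thus
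\[
N_{j+1}/a_{j+1}\le6C_0\theta\,N_j/a_j=\theta^{1/2}N_j/a_j .
\]
Since $N_i/a_i\le CQ$, the series $\ell=\sum_{j\ge i}b_j/a_{j+1}$ converges geometrically, $|\ell|\le CQ$, and
\[
\|v-\ell U\|_{0,s}\le CQ(s/t)^{1/2}\|U\|_{0,s}\qquad\text{for }s\le t .
\]
This gives the first claim. For the second take $s=3d(x)$ and use \eqref{int}, (a) and (b).
\end{proof}

We take $\kappa=\kappa_0$ and $\delta\le\delta(\kappa_0)$, and define the weights
\[
w(z,s)=\|U_z\|_{z,s},\qquad w(x)=w\big(\tilde x,\min\{d(x),1\}\big),\qquad\phi(x)=d(x)^mw(x).
\]
Then $w(z,1)\approx1$, and (a) bounds the quotients $w(z,s)/w(z,t)$. If $U$ is any regular solution at $(z,r)$, applying (c) in both directions gives
\begin{equation}\label{cov}
\|U\|_{z,s}/\|U\|_{z,r}\approx w(z,s)/w(z,r)\qquad\text{for }s\le r.
\end{equation}
So other choices of $\nu_{z,r}$, of $U_z$ or of a smaller $\kappa$ lead to comparable weights. Also, after rescaling by $r$, the new weight at the image of $z$ and radius $s\le1$ is comparable to $w(z,rs)/w(z,r)$. Next,
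\begin{equation}\label{shift}
w(z,s)\approx w(z',s)\qquad\text{if }|z-z'|\le6s,\ s\le1 .
\end{equation}
For $s\ge1/100$ both sides are comparable to $1$. Otherwise $U_{z'}\in\Sol(B_{1/2}(z))$, and (c) and (a) give $w(z',s)\le C\|U_{z'}\|_{z,7s}\le Cw(z,s)$.

\begin{lemma}[Estimate from above]\label{upper}
Let $0<\tau\le1\le M$. If $|x-y|\ge2\tau$ and $d(x),d(y)\le M$, then $|G(x,y)|\le C_{\tau,M}\,\phi(x)\phi^*(y)$.
\end{lemma}

\begin{proof}
Every $v\in\Sol(B_\tau(x))$ satisfies
\begin{equation}\label{eval}
|v(x)|\le C_\tau\phi(x)\|v\|_{L^2(B_\tau(x))}.
\end{equation}
For $d(x)<\tau/8$ this follows from Proposition \ref{bhp} with $z=\tilde x$ and $t=\tau/2$. Otherwise $\phi(x)\ge c_\tau$, and \eqref{int} applies. Take $v=Tg$ with $g\in L^2(\Omega\cap B_\tau(y))$. By \eqref{poinc} and coercivity, $\|v\|_{L^2(B_\tau(x))}\le C_M\|g\|_2$. Hence $\|G(x,\cdot)\|_{L^2(B_\tau(y))}\le C_{\tau,M}\phi(x)$. Now apply the adjoint form of \eqref{eval} at $y$.
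\end{proof}

\begin{lemma}[Positivity up to the boundary]\label{limit}
Let $(\Omega_k,L_k)\to(D,L_A)$, where $D$ is a half space or a ball. If $x_k,y_k\in\Omega_k$, $x_k\to x$ and $y_k\to y\ne x$, then
\[
\liminf_{k\to\infty}\frac{G_k(x_k,y_k)}{\phi_k(x_k)\phi_k^*(y_k)}>0 .
\]
\end{lemma}

\begin{proof}
We pass to a subsequence which realizes the lower limit. We claim that along a further subsequence there is $c_x>0$ with the following property. If $B$ is a ball centred at $x$, and $v_k\in\Sol_k(B)$ is bounded in $L^2(B)$ and converges pointwise in $B\cap D$ to $v$, then
\begin{equation}\label{claim}
v_k(x_k)/\phi_k(x_k)\to c_x\,(v/d_D^m)(x).
\end{equation}
Here $v/d_D^m$ extends continuously to $B\cap\partial D$, by the remark preceding Lemma \ref{conv}.

If $x\in D$, then $w_k(x_k)$ stays between positive constants, and \eqref{claim} follows from \eqref{int}. Let $x\in\partial D$, with inner normal $\nu$. Then $z_k=\tilde x_k\to x$. Put $U_k=U_{z_k}$. We may assume that $U_k\to U$ near $x$ and, by (b), that $U_k(x_k)/\phi_k(x_k)\to c'>0$. For fixed small $s>0$, the point $\xi=x+s\nu$ lies in $\Gamma_{z_k}$ for large $k$. So (a), (b) and (c) give
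\[
U(\xi)\ge cs^{m+\eta},\qquad\limsup_{k\to\infty}\Big|\frac{v_k(x_k)}{U_k(x_k)}-\frac{v(\xi)}{U(\xi)}\Big|\le C's^{1/2},
\]
with $C'$ independent of $s$. As $U$ is smooth up to $\partial D$, we have $U(\xi)=bs^m+O(s^{m+1})$. Since $\eta<1$, the first inequality forces $b>0$. Letting $s\to0$ in the second one proves \eqref{claim} with $c_x=c'/b$.

The same claim holds for the adjoint operators at $y$, with some $c_y^*>0$. Put $g_k=G_k(x_k,\cdot)/\phi_k(x_k)$. By Lemma \ref{upper}, these adjoint solutions are uniformly bounded near $y$. For $y'\in D$ near $y$, Lemmas \ref{conv} and \ref{upper} allow us to apply \eqref{claim} to $G_k(\cdot,y')$. We obtain $g_k(y')\to c_x\,(G_D(\cdot,y')/d_D^m)(x)$. Applying the claim at $y$, we see that $g_k(y_k)/\phi_k^*(y_k)$ tends to $c_xc_y^*$ times the value at $(x,y)$ of the quotient in \eqref{pos}. This value is positive.
\end{proof}

\section{Proof of the main estimate}\label{sec:main}

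The assertions of Theorem \ref{main} are unaffected, apart from the constants, by a fixed rescaling. So let $(\Omega,L)$ be $\delta_0$-admissible. We first prove them with $w,w^*,\phi,\phi^*$ in place of $W,W^*,\Phi,\Phi^*$, and write $H_w$ for the corresponding function \eqref{HW}. Put
\[
t=|x-y|,\qquad\rho=\max\{d(x),d(y),t\},\qquad\rho_1=\min\{\rho,1\}.
\]
We have $\max\{d(x),d(y)\}\le d(q)\le2\rho$. If $d(x)\le t/2$, the point $\tilde x+\frac s2\nu_{\tilde x,s}$ with $s=\min\{t,1\}$ competes in the definition of $q$. Hence $d(q)\ge\rho_1/4$ in all cases. Proposition \ref{bhp}(a) and \eqref{shift} now give
\begin{equation}\label{wq}
w(q)\approx w(\tilde x,\rho_1),\qquad w^*(q)\approx w^*(\tilde y,\rho_1).
\end{equation}
In particular $H_w\approx H$ if $t\le\rho/2$. From the definition of $H$,
\begin{equation}\label{Hfar}
H(x,y)\ge c\rho^{-n}d(x)^md(y)^m ,
\end{equation}
and the reverse inequality holds with a constant $C_\sigma$ if $t\ge\sigma\rho$.

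\smallskip
\emph{Step 1: If $\delta_0$ is small, then $G\approx H_w$ for $\rho\le1$.}
Rescale by $\rho$ about $\tilde x$. By \eqref{cov} and \eqref{wq} this changes $G/H_w$ only by a factor between universal constants. So assume $\rho=1$ and $\tilde x=0$. If $t\le\sigma_1/2$, then $d(x)\ge1/2$, and Lemma \ref{pole} applies with $M=1$.

If $t>\sigma_1/2$, then $H_w\approx\phi(x)\phi^*(y)$, and Lemma \ref{upper} gives the upper bound. Suppose that no universal $\delta_0$ and $c$ give the lower bound. Then there are $\frac1k$-admissible pairs and such points $x_k,y_k\in\overline{B_2}$ with
\[
G_k(x_k,y_k)\le\tfrac1k\,\phi_k(x_k)\phi_k^*(y_k).
\]
Along a subsequence the pairs converge to some $(\HH,L_A)$ and the points converge to distinct limits. This contradicts Lemma \ref{limit}.

\smallskip
\emph{Step 2: The global estimate.}
Now $\delta_0$ is fixed, and constants may depend on a bound $M\ge1$ for the diameter. Put $r=\sigma_M/2$. If $t\le r$ and $\rho>1$, then $d(x)\ge1/2$ and Lemma \ref{pole} applies. Together with Step 1, Lemma \ref{upper}, \eqref{wq} and \eqref{Hfar} we find
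\begin{equation}\label{two}
G\approx H_w\quad\text{if }t\le r,\qquad\quad|G|\le C\phi(x)\phi^*(y)\approx H_w\quad\text{if }t\ge r .
\end{equation}
Since $w(q)w^*(q)\le C\rho_1^{-2\eta}$, \eqref{Hfar} also shows that $\phi(x)\phi^*(y)\le CH_w$ everywhere. Hence $G+c_1\phi(x)\phi^*(y)\approx H_w$ for any sufficiently large $c_1$.

\smallskip
\emph{Step 3: Identification of the weight.}
By \eqref{two},
\[
\Phi(x)\ge c\,\phi(x)\int_{\Omega\cap B_r(x)}\phi^*(y)\,dy\ge c\,\phi(x),
\]
because $\Omega\cap B_r(x)$ contains a ball of radius $cr$. For the converse we use $|G|\le CH_w$. The integral of $H_w(x,\cdot)$ over $\{t\le d(x)/2\}$ is at most $Cd(x)^{2m}\le C\phi(x)$. If $t\ge d(x)/2$, then $\rho\approx t$ and
\[
H_w(x,y)\le C\phi(x)\phi^*(y)\,t^{-n-2\eta}\le C\phi(x)\,t^{m-n-3\eta}.
\]
This is integrable in $y$ since $3\eta<1$. So $\Phi\approx\phi$, and in the same way $\Phi^*\approx\phi^*$. Thus $W\approx w$, $W^*\approx w^*$ and $H_W\approx H_w$, and Step 2 holds with these functions. The bounds for $W$ and $W^*$ follow from Proposition \ref{bhp}(a). \qed

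\section{Proof of Theorem \ref{dini}}\label{sec:dini}

We have to show that $w(z,s)$ lies between positive constants; the proof for $w^*$ is the same. Let $z=0$, $U=U_z$, $r_j=\theta^j$, and let $a_j$ be the amplitudes of $U$. We choose the vectors $\nu_j=\nu_{0,r_j}$ to be optimal in \eqref{flat}. The idea is to measure $a_j$ by a flux which in a half space would not depend on $j$.

Let $A=A(0)$, and let $\E_0$ be the principal part of $\E$, frozen at $0$ and integrated over $\R^n$. The function
\[
K_\nu(x)=(x\cdot\nu)^m\,(x\cdot A^{-1}x)^{-n/2}
\]
is a Kelvin transform of $(x\cdot\nu)^m$, so $L_AK_\nu=0$ for $x\ne0$. Fix a smooth radially nondecreasing $\chi$ with $\chi=0$ on $B_{1/8}$ and $\chi=1$ outside $B_{1/4}$. Put
\[
f_{r,\nu}=L_A\big(\chi(\cdot/r)K_\nu\big)=r^{-m-n}f_{1,\nu}(\cdot/r),\qquad F(r,\nu)=\int Uf_{r,\nu}\,dx .
\]
The function $f_{r,\nu}$ is smooth and supported in $\overline{B_{r/4}}$.

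The number $k_\nu=\int(x\cdot\nu)_+^mf_{1,\nu}\,dx$ is positive. Indeed, on $\HH=\{x\cdot\nu>0\}$ the function $\chi K_\nu$ belongs to $X_\HH$, so it equals $\int_\HH G_\HH(\cdot,y)f_{1,\nu}(y)\,dy$. By \eqref{boggio}, $G_\HH(s\nu,y)/K_\nu(s\nu)$ tends to a positive multiple of $(y\cdot\nu)^m$ as $s\to\infty$, uniformly for bounded $y$. Hence $k_\nu>0$, and $k_\nu\approx1$ by compactness in $(A,\nu)$.

Regularity of $U$ gives $|F(r_j,\nu_j)-k_{\nu_j}a_j|\le C\kappa a_j$. We may assume that the universal number $\kappa_0$ was chosen so small that this implies
\begin{equation}\label{Fa}
F_j:=F(r_j,\nu_j)\approx a_j .
\end{equation}
We shall prove that
\begin{equation}\label{incr}
|F_{j+1}-F_j|\le C\big(\beta(0,r_j)+\omega(r_j)+r_j\big)a_j .
\end{equation}
Since $F_{j+1}\approx F_j\approx a_j$, the bracket then bounds $|\log(F_{j+1}/F_j)|$ up to a constant. As $r\beta(0,r)$ and $\omega(r)$ are nondecreasing, the hypotheses make these brackets summable, uniformly in $z$. This proves the theorem.

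To prove \eqref{incr}, write $\beta=\beta(0,r_j)$, $\epsilon=\omega(r_j)+r_j$, $\nu=\nu_j$, and normalize to $r_j=a_j=1$. Then $\|U\|_{H^m(B_{1/2})}\le C$, and the equation gives
\begin{equation}\label{frozen}
|\E_0(U,\psi)|\le C\epsilon\|\psi\|_{H^m}\qquad\text{for }\psi\in H^m_0(\Omega)\text{ supported in }B_{1/2}.
\end{equation}

We first show that little energy lies in the strip $\Sigma=B_{1/4}\cap\{|x\cdot\nu|<\beta\}$, by a translation argument in the spirit of Savar\'e \cite{Savare}. Take $\zeta\in C_c^\infty(B_{1/2})$ with $\zeta=1$ on $B_{1/4}$. Put $V=\zeta U$ and $E=V(\cdot-2\beta\nu)-V$. The translate vanishes where $x\cdot\nu\le\beta$. So $E\in H^m_0(\Omega)$, and $E=-U$ on $\Sigma$. Also $\|E\|_{H^m}\le C$ and $\|E\|_{H^{m-1}}\le C\beta$. On $H^m(\R^n)$ the form $\E_0$ is symmetric and translation invariant, whence
\[
c\|\nabla^mE\|_2^2\le\E_0(E,E)=-2\,\E_0(\zeta U,E).
\]
No term of $\E_0(\zeta U,E)-\E_0(U,\zeta E)$ contains $m$ derivatives of both $U$ and $E$. After at most one integration by parts in each term, this difference is bounded by $C\|E\|_{H^{m-1}}$. With \eqref{frozen} we obtain $\int_\Sigma|\nabla^mU|^2\le C(\beta+\epsilon)$. Since $|\Sigma|\le C\beta$,
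\begin{equation}\label{strip}
\int_\Sigma|\nabla^mU|\,dx\le C(\beta+\epsilon).
\end{equation}

By \eqref{normals}, $|F(\theta,\nu_{j+1})-F(\theta,\nu)|\le C\beta$. Furthermore,
\begin{equation}\label{diff}
F(\theta,\nu)-F(1,\nu)=\E_0\big(U,h\,(x\cdot\nu)^m\big),\qquad h:=\frac{\chi(\cdot/\theta)-\chi}{(x\cdot A^{-1}x)^{n/2}}\ge0 .
\end{equation}
The function $\psi=h\,(x\cdot\nu-\beta)_+^m$ is allowed in \eqref{frozen}. The derivatives of order $m$ of $h\,(x\cdot\nu)^m-\psi$ are bounded by $C\beta$ where $x\cdot\nu>\beta$, and by $C$ on $\Sigma$. In the rest of $B_{1/4}$ we have $U=0$ almost everywhere. By \eqref{frozen} and \eqref{strip}, the modulus of \eqref{diff} is therefore at most $C(\beta+\epsilon)$. This is \eqref{incr}. \qed

\section{Proof of Theorem \ref{convex}}

A bounded convex domain is of class $C^1$ if all its tangent cones are half spaces. At a point $z$ with any other tangent cone one has $\liminf_{r\to0}\beta(z,r)>0$. So \eqref{D} implies that $\Omega$ is of class $C^1$, and Theorem \ref{dini} gives \eqref{old}.

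Conversely, assume \eqref{old}. By \eqref{Hfar} there is $\rho_0>0$ such that
\begin{equation}\label{loc}
(2c_2)^{-1}H(x,y)\le G(x,y)\le c_2H(x,y)\qquad\text{if }\rho\le\rho_0 .
\end{equation}

\smallskip
\emph{Step 1: $\Omega$ is of class $C^1$.}
Let $0\in\partial\Omega$, with open tangent cone $K\subset\HH=\{x_n>0\}$. In this step constants need not be universal. Fix $y\in\Omega$ close to $0$. By \eqref{loc}, $u=G(\cdot,y)$ is comparable to $d^m$ near $0$. A subsequence of the averages
\[
\frac1k\int_k^{2k}e^{ms}u(e^{-s}x)\,ds
\]
converges locally uniformly in $K$ to a polyharmonic function $v\approx d_K^m$, which is homogeneous of degree $m$. Interior estimates give $|\nabla^jv|\le Cd_K^{m-j}$. Let $S$ be the unit sphere. Cutting off near $\partial K$, we see that $f=v|_S$, extended by zero, belongs to $H^m_0(S\cap K)\subset H^m_0(S\cap\HH)$.

We argue variationally with the operator pencil of the cone, as is customary for conical points \cite{KMR}. For real $\lambda$ one has $(-\Delta)^m(r^\lambda f)=r^{\lambda-2m}P_\lambda f$, where
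\[
P_\lambda=\prod_{j=0}^{m-1}\big(-\Delta_S-(\lambda-2j)(\lambda-2j+n-2)\big)
\]
is symmetric. Its lowest Dirichlet eigenvalue $\mu(\lambda)$ on the hemisphere $S\cap\HH$ is continuous in $\lambda$. On spherical harmonics of degree $l$, the operator $P_{m-n/2}$ acts as multiplication by $\prod_j(l+\frac n2-m+2j)^2$. So it is nonnegative on $S$, with a kernel consisting of analytic functions. Hence $\mu(m-\frac n2)>0$.

Suppose that $\mu(\lambda)=0$ for some $\lambda\in(m-\frac n2,m)$, with eigenfunction $f_\lambda$. Then $r^\lambda f_\lambda\in H^m_{\rm loc}(\R^n)$ is polyharmonic in $\HH$ with zero Dirichlet data. It is thus smooth up to $\partial\HH$ and of order $O(r^m)$ at the origin, which is impossible. It follows that $\mu(m)\ge0$.

Since $P_mf=0$ in $S\cap K$, the quadratic form of $P_m$ vanishes at $f$. So $f$ minimizes this form on $H^m_0(S\cap\HH)$, and $P_mf=0$ on the whole hemisphere. Then $f$ is analytic there and cannot vanish on an open set. As $K$ is convex, $K=\HH$.

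\smallskip
\emph{Step 2: The Dini condition.}
Now Sections \ref{sec:bdry}--\ref{sec:dini} apply, after rescaling, with $\kappa$ and $\delta$ as small as we wish. Integrating \eqref{loc} in $y$ shows that $\Phi/d^m$ is bounded away from zero near $\partial\Omega$. By $W\approx w$ and \eqref{shift}, there is $c_\Omega>0$ such that
\begin{equation}\label{below}
w(z,s)\ge c_\Omega\qquad\text{for all }z\in\partial\Omega,\ s\le1 .
\end{equation}
Fix $z=0$ with inner normal $e_n$. We may assume that in $B_1$ the domain is $\{x_n>g(x')\}$, where $g\ge0$ is convex, $g(0)=0$ and $|\nabla g|\le\delta$. Put $b_j=\sup_{|x'|<r_j}|\nabla g|$, so that $\beta(0,r)\le b_j$ for $r\le r_j$. We take $\nu_{0,r}=e_n$ for all $r$; then \eqref{Fa} still holds. We claim that, given $\varepsilon>0$, for small $\kappa$ and $\delta$
\begin{equation}\label{decr}
F_j-F_{j+1}\ge(c\,b_{j+1}-C\varepsilon b_j)\,a_j ,
\end{equation}
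with universal $c$ and $C$. Then
\[
\log\frac{F_0}{F_J}\ge\sum_{j<J}\frac{F_j-F_{j+1}}{F_j}\ge c'\sum_{j<J}b_{j+1}-C'\varepsilon\sum_{j<J}b_j .
\]
By \eqref{below}, the left-hand side is bounded above uniformly in $J$ and $z$. With $\varepsilon=c'/(2C')$ we obtain a uniform bound for $\sum_jb_j$, and hence \eqref{D}.

It remains to prove \eqref{decr}. Normalize to $r_j=a_j=1$ and write $b=b_j$. For $2\delta\le s\le1/4$, interior estimates on $\{x_n>s\}$ and \eqref{cacc} on the remaining strip give
\begin{equation}\label{L1}
\|\nabla^m(U-x_n^m)\|_{L^1(\Omega\cap B_{1/4})}\le C_s\kappa+Cs^{1/2}\le\varepsilon ,
\end{equation}
if $s$, $\kappa$ and $\delta$ are chosen small in this order.

We use a regularized distance as in \cite{Lieberman}. Let $\tilde g(x',s)$ be the mollification of $g$ at scale $s$. For $|x'|,s<1/2$ and $1\le i\le m$ we have $|\tilde g|+s^{i-1}|\nabla^i\tilde g|\le Cb$. The equation $x_n=\varrho+\tilde g(x',\varrho)$ thus defines a smooth function $\varrho\approx d$ on $\Omega\cap B_{1/3}$ with
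\[
|\varrho-x_n|+\varrho^{\,i-1}|\nabla^i(\varrho-x_n)|\le Cb .
\]
Consequently $\psi=h\varrho^m\in H^m_0(\Omega)$, and $|\nabla^m(hx_n^m-\psi)|\le Cb$ in $\Omega$. From \eqref{diff}, the equation for $U$ and \eqref{L1} we get
\[
F_{j+1}-F_j=\int_\Omega\nabla^mU\cdot\nabla^m(hx_n^m-\psi)\,dx=m!\int_\Omega\partial_n^m(hx_n^m-\psi)\,dx+O(\varepsilon b).
\]
Both $\int_\Omega\partial_n^m\psi$ and $\int_\HH\partial_n^m(hx_n^m)$ vanish. What remains is an integral over $\{0<x_n<g(x')\}$, where $\partial_n^m(hx_n^m)=m!\,h(x',0)+O(b)$. Therefore
\begin{equation}\label{first}
F_{j+1}-F_j=-(m!)^2\int h(x',0)\,g(x')\,dx'+O(\varepsilon b+b^2).
\end{equation}
We have $h\ge1$ for $\frac1{16}\le|x|\le\frac18$. Since $g$ is convex, nonnegative and nondecreasing along rays, and $\theta\le1/36$,
\[
\int h(x',0)g(x')\,dx'\ge c\int_{|x'|<1/8}g\,dx'\ge c\sup_{|x'|<1/16}g\ge c\sup_{|x'|<1/32}|\nabla g|\ge c\,b_{j+1}.
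\]
As we may assume $b\le\delta\le\varepsilon$, this proves \eqref{decr}. \qed

\section{Proof of Theorem \ref{ball}}

After one rescaling, which depends on $R$, all the domains in question are $\delta_0$-admissible and have uniformly bounded diameter. So \eqref{two} holds with the same $r$ for all of them. It suffices to show that for small $\varepsilon$ one has $G(x,y)\ge c\,\phi(x)\phi^*(y)$ whenever $|x-y|\ge r$. If not, there are such domains $\Omega_k$ with $\varepsilon_k\to0$, and points with $|x_k-y_k|\ge r$ and
\[
G_k(x_k,y_k)\le\tfrac1k\,\phi_k(x_k)\phi_k^*(y_k).
\]
The $\Omega_k$ converge to a ball, and a subsequence contradicts Lemma \ref{limit}. Note that this lemma does not require the flatness parameters to tend to zero.

For (i) and (ii) it is now enough to check that $\beta(z,s)\le C(s+\sqrt\varepsilon)$ for small $s$ and $\varepsilon$. One then chooses first $R$ and then $\varepsilon$.

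In case (i), any outer unit normal $N$ at $z\in\partial\Omega$ satisfies $N\cdot z\ge1$, so that $|N-z/|z||\le\sqrt{2\varepsilon}$. If $z'\in\partial\Omega\cap B_s(z)$ has outer normal $N'$, then
\[
0\le N\cdot(z-z')\le(N-N')\cdot(z-z')\le(s+2\sqrt{2\varepsilon})\,s .
\]
The part of $B_s(z)$ on the inner side of this strip does not meet $\partial\Omega$. It contains the point $z-\frac s2z/|z|\in\Omega$, and so it lies in $\Omega$. This gives \eqref{flat} with $\nu=-N$.

In case (ii) we may assume $\Psi(0)=0$. Then $\Psi$ is a homeomorphism of $\R^n$ and $B_{1-\varepsilon}\subset\Omega\subset B_{1+\varepsilon}$. For $z=\Psi(z_0)$ with $|z_0|=1$ and $x\in B_s(z)$,
\[
|\Psi^{-1}(x)|^2-1=2z_0\cdot(x-z)+O(\varepsilon s+s^2).
\]
This gives \eqref{flat} with $\nu=-z_0$. \qed

\begin{thebibliography}{99}

\bibitem{AN} D.E. Apushkinskaya, A.I. Nazarov, A counterexample to the Hopf--Oleinik lemma (elliptic case), Anal. PDE 9 (2016), 439--458.

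\bibitem{Bogdan} K. Bogdan, Sharp estimates for the Green function in Lipschitz domains, J. Math. Anal. Appl. 243 (2000), 326--337.

\bibitem{Boggio} T. Boggio, Sulle funzioni di Green d'ordine $m$, Rend. Circ. Mat. Palermo 20 (1905), 97--135.

\bibitem{DK} H. Dong, D. Kim, Higher order elliptic and parabolic systems with variably partially BMO coefficients in regular and irregular domains, J. Funct. Anal. 261 (2011), 3279--3327; see also Arch. Ration. Mech. Anal. 199 (2011), 889--941.

\bibitem{GGS} F. Gazzola, H.-Ch. Grunau, G. Sweers, \emph{Polyharmonic boundary value problems}, Lecture Notes in Math. 1991, Springer, 2010.

\bibitem{GRO} F. Grube, X. Ros-Oton, Boundary regularity for general elliptic operators of order $2s$, arXiv:2605.18711.

\bibitem{Grunau} H.-Ch. Grunau, Optimal estimates from below for Green functions of higher order elliptic operators with variable leading coefficients, Arch. Math. 117 (2021), 95--104.

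\bibitem{GR} H.-Ch. Grunau, F. Robert, Positivity and almost positivity of biharmonic Green's functions under Dirichlet boundary conditions, Arch. Ration. Mech. Anal. 195 (2010), 865--898.

\bibitem{GRS} H.-Ch. Grunau, F. Robert, G. Sweers, Optimal estimates from below for biharmonic Green functions, Proc. Amer. Math. Soc. 139 (2011), 2151--2161.

\bibitem{GRomS} H.-Ch. Grunau, G. Romani, G. Sweers, Differences between fundamental solutions of general higher order elliptic operators and of products of second order operators, Math. Ann. 381 (2021), 1031--1084.

\bibitem{GS} H.-Ch. Grunau, G. Sweers, Positivity for perturbations of polyharmonic operators with Dirichlet boundary conditions in two dimensions, Math. Nachr. 179 (1996), 89--102.

\bibitem{KM1} V. Kozlov, V. Maz'ya, Asymptotic formula for solutions to the Dirichlet problem for elliptic equations with discontinuous coefficients near the boundary, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 2 (2003), 551--600.

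\bibitem{KM2} V. Kozlov, V. Maz'ya, Asymptotic formula for solutions to elliptic equations near the Lipschitz boundary, Ann. Mat. Pura Appl. 184 (2005), 185--213.

\bibitem{KMR} V. Kozlov, V. Maz'ya, J. Rossmann, \emph{Spectral problems associated with corner singularities of solutions to elliptic equations}, Amer. Math. Soc., 2001.

\bibitem{LM} A. Lemenant, R. Mougenot, Boundary regularity for the polyharmonic Dirichlet problem, arXiv:2502.02964.

\bibitem{Lieberman} G.M. Lieberman, Regularized distance and its applications, Pacific J. Math. 117 (1985), 329--352.

\bibitem{Osher} S. Osher, On Green's function for the biharmonic equation in a right angle wedge, J. Math. Anal. Appl. 43 (1973), 705--716.

\bibitem{Pulst} L. Pulst, \emph{Dominance of positivity of the Green's function associated to a perturbed polyharmonic Dirichlet boundary value problem by pointwise estimates}, Dissertation, Universit\"at Magdeburg, 2015.

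\bibitem{Sassone} E. Sassone, Positivity for polyharmonic problems on domains close to a disk, Ann. Mat. Pura Appl. 186 (2007), 419--432.

\bibitem{Savare} G. Savar\'e, Regularity results for elliptic equations in Lipschitz domains, J. Funct. Anal. 152 (1998), 176--201.

\bibitem{Widman} K.-O. Widman, Inequalities for the Green function and boundary continuity of the gradient of solutions of elliptic differential equations, Math. Scand. 21 (1967), 17--37.

\end{thebibliography}

\end{document}
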